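# A short proof of sharp local well-posedness for the complex-valued mKdV equation in generalized Fourier–Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Guo and Huang proved that the complex-valued mKdV equation is $C^3$ locally well-posed in $\widehat M^s_{r,q}(\mathbb R)$, for $1<r\le2$ and $r'\le q\le\infty$, exactly when $s\ge\frac12-\frac1{2r}$. We give an elementary, self-contained proof, which covers all $1\le q\le\infty$. It rests on one time-independent estimate on unit-width level sets of the resonance function. No Bourgain spaces, Strichartz or restriction estimates, or interpolation theorems are used.

## 1. Introduction

Consider
$$\partial_tu+\partial_x^3u=\pm u^2\partial_xu,\qquad u(0)=u_0,\qquad u:\mathbb R\times\mathbb R\to\mathbb C. \tag{1}$$
Throughout, $1<r\le 2$ and
$$p=r'\in[2,\infty),\qquad s_0=\frac12-\frac1{2r}=\frac1{2p},\qquad I_k=[k,k+1).$$
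We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Let $E=E^s_{p,q}$ be the Banach space with norm
$$\|f\|_E=\Big\|\,\|\langle\xi\rangle^sf\|_{L^p(I_k)}\Big\|_{\ell^q_k(\mathbb Z)},$$
and set $\|u_0\|_{\widehat M^s_{r,q}}=\|\widehat u_0\|_E$. This is equivalent to the norm in [CGH], which uses smooth cutoffs. Implicit constants depend only on $r,q,s$.

Let $W(t)=e^{-t\partial_x^3}$. The *profile* of $u$ is $v(t,\xi)=e^{-it\xi^3}\widehat u(t,\xi)$. For $0<T\le1$, let $\mathcal A_T$ be the space of functions $v:[-T,T]\to E$ given by an absolutely convergent Fourier series, with norm
$$\|v\|_{\mathcal A_T}=\inf\Big\{\sum_{n\in\mathbb Z}\|v_n\|_E:\ v(t)=\sum_{n\in\mathbb Z}e^{int}v_n\ \text{ for }|t|\le T\Big\}.$$
It is a Banach space, being a quotient of $\ell^1(\mathbb Z;E)$, and it embeds in $C([-T,T];E)$.

Elements of $\widehat M^s_{r,q}$ need not be functions, so we define the nonlinearity by truncation, as in [Ch]. Put $\widehat{u_L}=\mathbf 1_{[-L,L]}\widehat u$. We call $u$ a *solution* if, for each $t$,
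$$u(t)=W(t)u_0\pm\lim_{L\to\infty}\int_0^tW(t-t')\,(u_L^2\partial_xu_L)(t')\,dt'\quad\text{in }\mathcal S'(\mathbb R). \tag{2}$$

**Theorem.** *Let $1<r\le2$ and $1\le q\le\infty$.*

*(i) Let $s\ge s_0$. For each $\beta>0$ there is $T\in(0,1]$, with $T=1$ for small $\beta$, such that every $u_0$ with $\|u_0\|_{\widehat M^s_{r,q}}<\beta$ has exactly one solution on $[-T,T]$ with profile $v\in\mathcal A_T$. The map $u_0\mapsto v\in\mathcal A_T$ is holomorphic. In particular, $u_0\mapsto u$ is $C^\infty$ for the norm $\sup_{|t|\le T}\|u(t)\|_{\widehat M^s_{r,q}}$.*

*(ii) Let $s<s_0$ and $0<|t|\le1$. No extension of $u_0\mapsto u(t)$ to a neighbourhood of $0$ in $\widehat M^s_{r,q}$ is three times differentiable at $0$ as a map into $\widehat M^s_{r,q}$.*

For $q<\infty$, the isometry group $W(t)$ is strongly continuous, so $u\in C([-T,T];\widehat M^s_{r,q})$. For $q=\infty$, even free solutions can fail to be norm continuous (take $\widehat u_0=\langle\xi\rangle^{-s}$). In that case it is $W(-t)u(t)$ that is continuous.

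### Previous results

Well-posedness for $r=q=2$ is due to Kenig, Ponce and Vega [KPV]. Tu and Zhou [TZ] give a physical-space approach for Sobolev data. The case $q=r'$ is due to Grünrock [G] for $r>4/3$, and to Grünrock and Vega [GV] for $r>1$. The modulation spaces, $r=2$, were treated by M. Chen and B. Guo [CG] and by Oh and Wang [OW]. A simpler proof for $r=2$, by a refined bilinear Strichartz estimate, is reported in [CGH, §1].

The range $1<r\le2$, $r'\le q\le\infty$, together with the failure of $C^3$ dependence, is the main theorem of Z. Chen, Z. Guo and C. Huang [CGH]. I know of no other proof in that range. Their proof is a case analysis, over frequencies and modulations, of a trilinear estimate in an $X^{s,b}$-type space. It uses linear, bilinear and refined bilinear Strichartz estimates and an improved $L^4$ estimate. It also imports the trilinear estimates of [GV], which rest on the Fefferman–Stein restriction estimate, the Hardy–Littlewood–Sobolev inequality and multilinear interpolation.

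### What is new

The contribution is the proof. It uses none of the results above, and it has three ingredients.

1. In $\mathcal A_T$, it suffices to bound one positive operator in the spatial frequencies, with any power decay in the value of the resonance function. There are no modulation cases.
2. Schur's test reduces every $q$ to $q=\infty$. We may then fix the output frequency in a unit interval.
3. After a dyadic decomposition, the same application of Hölder's inequality treats every piece, for every $r$, at the endpoint $s=s_0$.

The range $q<r'$, which is not in [CGH], needs no extra work. For $r=2$, compare [OW].

Several ideas are borrowed. Restricting a multilinear operator to a level set of the resonance function is the basis of the localized modulation estimates of Kwon, Oh and Yoon [KOY]. It also underlies the frequency-restricted estimates of Correia, Oliveira and Silva [COS], which Correia and Côte [CC] applied to mKdV with bounded Fourier transforms. Splitting four frequencies into two pairs is as in [T, COS]. A dyadic decomposition around a critical point of the resonance function appears in the last case of [GV]. The space $\mathcal A_T$ builds in the usual transference principle, which writes a function as a superposition of time-modulated free waves. The example in Section 4 is essentially that of [CGH].

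## 2. The level-set estimate

For $(\xi_1,\xi_2,\xi_3)\in\mathbb R^3$, put
$$\xi=\xi_1+\xi_2+\xi_3,\qquad a=\xi-\xi_1,\quad b=\xi-\xi_2,\quad c=\xi-\xi_3.$$
Then
$$2\xi=a+b+c,\quad 2\xi_1=-a+b+c,\quad 2\xi_2=a-b+c,\quad 2\xi_3=a+b-c, \tag{3}$$
and the resonance function is
$$\Phi=\xi^3-\xi_1^3-\xi_2^3-\xi_3^3=3abc.$$
Let $\int_\xi$ denote integration over the plane $\xi_1+\xi_2+\xi_3=\xi$ with respect to $d\xi_1\,d\xi_2$. A function $f_j$ is always evaluated at $\xi_j$. With $m=|\xi_1|+|\xi_2|+|\xi_3|$, define
$$Q_\lambda(f_1,f_2,f_3)(\xi)=\int_\xi \mathbf 1_{\{|\Phi-\lambda|\le1\}}\;m\,|f_1f_2f_3|.$$

**Proposition 1.** *Let $s\ge s_0$, $1\le q\le\infty$ and $\varepsilon=1/(25p)$. For all $\lambda\in\mathbb R$,*
$$\|Q_\lambda(f_1,f_2,f_3)\|_E\lesssim\langle\lambda\rangle^{-\varepsilon}\|f_1\|_E\|f_2\|_E\|f_3\|_E.$$

*Proof.* We may assume $f_j\ge0$. Since $\langle\xi\rangle\lesssim\langle\xi_1\rangle\langle\xi_2\rangle\langle\xi_3\rangle$, we may also assume $s=s_0$.

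Steps 1–5 treat $q=\infty$. Normalize so that
$$\int_{I_l}f_j^p\le\langle l\rangle^{-1/2}\qquad(l\in\mathbb Z,\ j=1,2,3), \tag{4}$$
and fix $k\in\mathbb Z$. We must show that
$$\langle k\rangle^{1/(2p)}\|Q_\lambda(f_1,f_2,f_3)\|_{L^p(I_k)}\lesssim\langle\lambda\rangle^{-\varepsilon}. \tag{5}$$

**Step 1. Decomposition.** Permuting the $\xi_j$ permutes $a,b,c$, so we may restrict to the set
$$\xi\in I_k,\qquad|\Phi-\lambda|\le1,\qquad|a|\le|b|\le|c|.$$
Where $|c|\le1$, the numbers $\xi_j$, $k$ and $\lambda$ are all $O(1)$. For this part, (5) follows from Young's inequality $L^p*L^1*L^1\subset L^p$.

Up to a null set, split the rest into pieces $\Omega$ on which $a$ and $c$ have fixed signs and
$$|c|\in(N/2,N],\qquad|b|\in(B/2,B],\qquad|c|-|a|\in(R/2,R].$$
Here $N,B,R\in2^{\mathbb Z}$, $N\ge2$ and $B,R\le N$. Put
$$\rho=\min(B,R).$$
Since $|b|+(|c|-|a|)\ge|c|$, a nonempty piece has $\max(B,R)\sim N$. Hence $BR\sim N\rho$, and each pair $(N,\rho)$ corresponds to $O(1)$ pieces.

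If $\rho=B$, then $a,b=O(\rho)$. If $\rho=R$, then each of $a,b$ equals $\pm c+O(\rho)$. In both cases, (3) shows that at each point of $\Omega$,
$$\text{each of }\xi,\xi_1,\xi_2,\xi_3\text{ lies within }O(\rho)\text{ of }\{\pm c/2,\ \pm3c/2\}. \tag{6}$$
Consequently,
$$\text{each }\xi_j\text{ lies within }O(\rho)\text{ of }\{\pm\xi/3,\ \pm\xi,\ \pm3\xi\}. \tag{7}$$

Let $\Omega_j$ be the projection of $\Omega$ to the $\xi_j$-axis. We claim that
$$\int_{\Omega_j}f_j^p\lesssim(1+\rho)N^{-1/2}. \tag{8}$$
By (7) and $\xi\in I_k$, the set $\Omega_j$ meets $O(1+\rho)$ intervals $I_l$. If $\rho\ll N$, these have $\langle l\rangle\sim N$ by (6), and (4) gives (8). If $\rho\sim N$, use $\sum_{|l|\lesssim N}\langle l\rangle^{-1/2}\lesssim N^{1/2}$ instead.

**Step 2. Sections of $\Omega$.** Consider two families of lines, both parametrized by $a$.

- On a line where $\xi$ and $\xi_2$ are fixed, $b$ and $c+a$ are fixed. Here $|da|=|d\xi_1|$ and $d\Phi/da=3b(c-a)$.
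- On a line where $\xi_1$ and $\xi_3$ are fixed, $b$ and $c-a$ are fixed. Here $|da|=|d\xi_2|$ and $d\Phi/da=3b(c+a)$.

Let $\ell$ and $\ell'$ be the suprema of the measures of the sections of $\Omega$ by lines of the first and second family, respectively.

The signs of $a$ and $c$ are fixed on $\Omega$. Thus the factor $|c\mp a|$ in $|d\Phi/da|$ equals $|c|+|a|\sim N$ for one family and $|c|-|a|\sim R$ for the other. On each line $\Phi$ is quadratic, so it has at most two monotone branches. The condition $|\Phi-\lambda|\le1$ therefore bounds the sections by $O(1/(NB))$ in the former case and by $O(1/(BR))=O(1/(N\rho))$ in the latter.

There are also trivial bounds. Every section has measure $O(B)$, because $|a|\le B$. In the latter case it also has measure $O(R)$, because the factor $c\mp a$ has slope $\mp2$ and modulus at most $R$.

So $\ell$ and $\ell'$ are bounded, in some order, by constant multiples of $\min(B,\frac1{NB})$ and $\min(\rho,\frac1{N\rho})$. Therefore
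$$\ell\ell'\lesssim N^{-1}h(B)h(\rho),\qquad\text{where }\ h(x)=\min\Big(N^{1/2}x,\ \frac1{N^{1/2}x}\Big). \tag{9}$$
In either order, $\ell\lesssim1/(N\rho)$. For fixed $\xi$, (7) confines $\xi_2$ to a set of measure $O(\rho)$. Hence
$$\int_\xi\mathbf 1_\Omega\lesssim\rho\,\ell\lesssim N^{-1}. \tag{10}$$

**Step 3. Hölder's inequality.** Let $\Omega_{13}$ be the projection of $\Omega$ to the $(\xi_1,\xi_3)$-plane, and put
$$\mu=\iint_{\Omega_{13}}f_1^pf_3^p\,d\xi_1\,d\xi_3.$$
Since $p\ge2$,
$$\Big(\int_\xi\mathbf 1_\Omega f_1f_2f_3\Big)^p\le\Big(\int_\xi\mathbf 1_\Omega\Big)^{p-2}\Big(\int_\xi\mathbf 1_\Omega f_2^p\Big)\Big(\int_\xi\mathbf 1_\Omega f_1^pf_3^p\Big).$$
The middle factor is at most $\ell\int_{\Omega_2}f_2^p$. The integral in $\xi$ of the last factor is at most $\ell'\mu$.

Let $Y(\Omega)$ be the contribution of $\Omega$ to the left side of (5). On $\Omega$ we have $m,\langle k\rangle\lesssim N$. By (8), (9) and (10),
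$$
\begin{aligned}
Y(\Omega)^p&\lesssim N^{p+1/2}\cdot N^{2-p}\cdot N^{-1}h(B)h(\rho)\cdot(1+\rho)N^{-1/2}\mu\\
&=N(1+\rho)\,h(B)h(\rho)\,\mu.
\end{aligned}\tag{11}
$$

**Step 4. Two bounds for $\mu$.** We claim that
$$\mu\lesssim(1+\rho)^2N^{-1}\qquad\text{and}\qquad\mu\lesssim N^{3/4}\log N. \tag{12}$$
The first bound follows from (8).

For the second, note that $\Phi=3(\xi-\xi_1)(\xi_1+\xi_3)(\xi-\xi_3)$, and put
$$P(x,y)=3(k-x)(x+y)(k-y).$$
All frequencies are $O(N)$, so moving them by $O(1)$ changes $\Phi$ by $O(N^2)$. Thus every square $I_l\times I_{l'}$ that meets $\Omega_{13}$ lies in
$$\{(x,y):\ |x|,|y|\le CN,\ \ |P(x,y)-\lambda|\le CN^2\}.$$
On the line $x+y=z$, the polynomial $P$ is quadratic in $x$ with leading coefficient $-3z$. Completing the square shows that this line meets the set in measure $O(N|z|^{-1/2})$. Integrating over $|z|\lesssim N$, the set has area $O(N^{3/2})$.

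So there are $O(N^{3/2})$ such squares. By (4) and Cauchy–Schwarz,
$$\mu\lesssim N^{3/4}\Big(\sum_{|l|,|l'|\lesssim N}\langle l\rangle^{-1}\langle l'\rangle^{-1}\Big)^{1/2}\lesssim N^{3/4}\log N.$$

**Step 5. Summation.** A nonempty piece satisfies $|\lambda|\le1+3NB^2$. Hence
$$h(B)\lesssim\langle\lambda\rangle^{-1/2}\qquad\text{and}\qquad N\gtrsim\langle\lambda\rangle^{1/3}.$$

Suppose $\rho\le1$. Then (11) and the first bound in (12) give
$$Y(\Omega)^p\lesssim\langle\lambda\rangle^{-1/2}h(\rho).$$
By (6), $N\sim\langle k\rangle$, so only $O(1)$ values of $N$ occur. For each of them, $\sum_{\rho\in2^{\mathbb Z}}h(\rho)^{1/p}\lesssim1$. These pieces therefore contribute $O(\langle\lambda\rangle^{-1/(2p)})$.

Suppose $\rho>1$. Use $h(B)h(\rho)\le1/(N\rho^2)$ and the geometric mean of the two bounds in (12). This gives
$$Y(\Omega)^p\lesssim\mu/\rho\lesssim N^{-1/8}(\log N)^{1/2}.$$
There are $O(\log N)$ such pieces for each $N$. Their total contribution is at most a constant times
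$$\sum_{\substack{N\ge2\text{ dyadic}\\ N\gtrsim\langle\lambda\rangle^{1/3}}}N^{-1/(8p)}(\log N)^2\lesssim\langle\lambda\rangle^{-1/(25p)}.$$
This proves (5), and so the proposition for $q=\infty$.

**Step 6. General $q$.** Write $f_j=\sum_lx_j(l)\,e_{j,l}$, where $x_j(l)=\|\langle\xi\rangle^sf_j\|_{L^p(I_l)}$ and $e_{j,l}\ge0$ is supported in $I_l$ with $\|\langle\xi\rangle^se_{j,l}\|_{L^p}\le1$. The numbers
$$y_k=\|\langle\xi\rangle^sQ_\lambda(f_1,f_2,f_3)\|_{L^p(I_k)}$$
are finite by the case $q=\infty$. Choose $g_k\ge0$ of norm one in $L^{p'}(I_k)$ such that $y_k=\int_{I_k} g_k\langle\xi\rangle^sQ_\lambda(f_1,f_2,f_3)\,d\xi$. Then
$$y_k=\sum_{\mathbf l\in\mathbb Z^3}K(k,\mathbf l)\,x_1(l_1)x_2(l_2)x_3(l_3),$$
where
$$K(k,\mathbf l)=\int_{I_k}g_k\langle\xi\rangle^sQ_\lambda(e_{1,l_1},e_{2,l_2},e_{3,l_3})\,d\xi\ge0.$$

The case $q=\infty$, applied to the three functions $\sum_le_{j,l}$, gives $\sum_{\mathbf l}K(k,\mathbf l)\lesssim\langle\lambda\rangle^{-\varepsilon}$. Moreover, $K(k,\mathbf l)=0$ unless $k-l_1-l_2-l_3\in\{0,1,2\}$. Hence also $\sum_kK(k,\mathbf l)\lesssim\langle\lambda\rangle^{-\varepsilon}$.

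By Schur's test, $K$ maps $\ell^q(\mathbb Z^3)$ to $\ell^q(\mathbb Z)$ with norm $O(\langle\lambda\rangle^{-\varepsilon})$. Since $\|x_1\otimes x_2\otimes x_3\|_{\ell^q}=\prod_j\|f_j\|_E$, the proof is complete. ∎

## 3. Proof of part (i)

Let $\kappa=\pm i/(12\pi^2)$. In terms of profiles, the Duhamel term of (1) is $\mathcal D(v,v,v)$, where
$$\mathcal D(v^1,v^2,v^3)(t,\xi)=\kappa\,\xi\int_\xi\Big(\int_0^te^{-it'\Phi}\prod_{j=1}^3v^j(t',\xi_j)\,dt'\Big).$$
If $v\in\mathcal A_T$, then $\sum_n|v_n(\xi)|<\infty$ for almost every $\xi$. So $v(\cdot,\xi)$ is continuous for almost every $\xi$, and the inner integral is well defined.

**Proposition 2.** *Let $s\ge s_0$, $0<T\le1$ and $v^j\in\mathcal A_T$. The outer integral converges absolutely for almost every $\xi$, and*
$$\|\mathcal D(v^1,v^2,v^3)\|_{\mathcal A_T}\le C_0T^{\varepsilon/2}\prod_{j=1}^3\|v^j\|_{\mathcal A_T}.$$

*Proof.* Fix $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$. For $\omega\in\mathbb R$, expand $\psi(t/T)\int_0^te^{i\omega t'}dt'$ in a Fourier series on $[-\pi,\pi]$. For $|t|\le T$ this gives
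$$\int_0^te^{i\omega t'}dt'=\sum_n\gamma_n(\omega)e^{int},\qquad\gamma_n(\omega)=\frac{T}{2\pi i\omega}\Big(\widehat\psi(T(n-\omega))-\widehat\psi(Tn)\Big),$$
with the limiting value at $\omega=0$. Use the decay of $\widehat\psi$ if $|T\omega|\ge1$, and the mean value theorem otherwise. We obtain
$$|\gamma_n(\omega)|\lesssim\Gamma_n(\omega):=\frac{T}{\langle T\omega\rangle}\Big(\frac T{\langle Tn\rangle^2}+\frac T{\langle T(n-\omega)\rangle^2}\Big).$$
Moving $\omega$ by at most $1$ changes $\Gamma_n(\omega)$ by a bounded factor. Also,
$$\sum_n\Gamma_n(\omega)\lesssim\frac T{\langle T\omega\rangle}\le T^{\varepsilon/2}\langle\omega\rangle^{-1+\varepsilon/2}. \tag{13}$$

Write $v^j=\sum_ne^{int}v^j_n$ and abbreviate $\alpha=n_1+n_2+n_3$. Then $\mathcal D(v^1,v^2,v^3)=\sum_ne^{int}w_n$ on $[-T,T]$, where
$$w_n(\xi)=\kappa\,\xi\sum_{n_1,n_2,n_3}\int_\xi\gamma_n(\alpha-\Phi)\prod_{j=1}^3v^j_{n_j}(\xi_j).$$
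Take absolute values inside, and split according to the integer $\lambda$ nearest to $\Phi$. Since $|\xi|\le m$,
$$|w_n|\lesssim\sum_{n_1,n_2,n_3}\ \sum_{\lambda\in\mathbb Z}\Gamma_n(\alpha-\lambda)\,Q_\lambda(v^1_{n_1},v^2_{n_2},v^3_{n_3}). \tag{14}$$
Proposition 1 and (13) now give
$$\sum_n\|w_n\|_E\lesssim T^{\varepsilon/2}\Big(\sup_{\alpha\in\mathbb Z}\sum_{\lambda\in\mathbb Z}\langle\alpha-\lambda\rangle^{-1+\varepsilon/2}\langle\lambda\rangle^{-\varepsilon}\Big)\prod_{j=1}^3\sum_n\|v^j_n\|_E.$$
The supremum is finite, because each summand is at most $\langle\alpha-\lambda\rangle^{-1-\varepsilon/2}+\langle\lambda\rangle^{-1-\varepsilon/2}$.

The same bound shows that the right side of (14), summed over $n$, is a function $G\in E$. In particular $G$ is finite almost everywhere. This gives the absolute convergence and justifies the interchanges of sums and integrals. Taking the infimum over representations of the $v^j$ finishes the proof. ∎

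**The equation.** Let $u$ have profile $v\in\mathcal A_T$, and put $v_L=\mathbf 1_{[-L,L]}v$. By Fubini's theorem, the truncated Duhamel term in (2), including its sign, has profile $\mathcal D(v_L,v_L,v_L)$. By dominated convergence, this tends to $\mathcal D(v,v,v)$ for almost every $\xi$. It is bounded by a fixed multiple of $G$, so it also converges in $\mathcal S'$. Thus the limit in (2) exists, and (2) is equivalent to
$$v=\widehat u_0+\mathcal D(v,v,v). \tag{15}$$

**Existence and smoothness.** The constant function $\widehat u_0$ has $\mathcal A_T$-norm at most $\|\widehat u_0\|_E<\beta$. Choose $T\in(0,1]$ with $24\,C_0T^{\varepsilon/2}\beta^2\le1$, taking $T=1$ when possible. By Proposition 2, the right side of (15) maps the closed ball of radius $2\beta$ in $\mathcal A_T$ to itself, with Lipschitz constant at most $1/2$. So it has a fixed point.

The Picard iterates are continuous polynomials in $u_0$, and they converge uniformly for $\|\widehat u_0\|_E<\beta$. Their limit is therefore holomorphic.

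**Uniqueness.** Let $v,w\in\mathcal A_T$ solve (15), and suppose that they agree at some $t_0\in(-T,T)$. Translating time replaces $v$ by $\tilde v(t,\xi)=e^{it_0\xi^3}v(t_0+t,\xi)$, and likewise $w$ by $\tilde w$. This preserves the equation and the $E$-norms of the Fourier coefficients. For $0<T'\le T-|t_0|$, Proposition 2 gives
$$\|\tilde v-\tilde w\|_{\mathcal A_{T'}}\le C_0(T')^{\varepsilon/2}\big(\|v\|_{\mathcal A_T}+\|w\|_{\mathcal A_T}\big)^2\|\tilde v-\tilde w\|_{\mathcal A_{T'}}.$$
Taking $T'$ small shows that $v=w$ near $t_0$. The set where $v=w$ is therefore open and closed in $(-T,T)$, and it contains $0$. By continuity, $v=w$ on $[-T,T]$. ∎

## 4. Proof of part (ii)

Let $\phi$ be a Schwartz function. By part (i) at regularity $s_0$ and by (15), the solution with datum $z\phi$ has profile
$$z\widehat\phi+z^3\mathcal D(\widehat\phi,\widehat\phi,\widehat\phi)+O_\phi(|z|^5)\qquad(z\to0)$$
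on $[-1,1]$. This expansion also holds in the weaker norm $E=E^s_{p,q}$ with $s<s_0$. If an extension were three times differentiable at $0$, Taylor's formula would give
$$\|\mathcal D(\widehat\phi,\widehat\phi,\widehat\phi)(t)\|_E\le C\|\widehat\phi\|_E^3, \tag{16}$$
with $C$ independent of $\phi$.

Let $N$ be large and $\delta=N^{-1/2}/100$. Choose a smooth even function $\widehat\phi$ with values in $[0,1]$, equal to $1$ where $||\xi|-N|\le3\delta$ and to $0$ where $||\xi|-N|\ge4\delta$. Then $\|\widehat\phi\|_E\sim N^s\delta^{1/p}$.

Suppose $|\xi-N|\le\delta$. In any contributing triple, two of the $\xi_j$ are near $N$ and one is near $-N$. Hence
$$|\Phi|\le3(5\delta)^2\cdot3N<1,$$
so $\operatorname{Re}e^{-it'\Phi}\ge1/2$ for $|t'|\le1$. Moreover, $\prod_j\widehat\phi(\xi_j)=1$ on the square $|\xi_1-N|,|\xi_2-N|\le\delta$. It follows that
$$|\mathcal D(\widehat\phi,\widehat\phi,\widehat\phi)(t,\xi)|\gtrsim|t|N\delta^2\qquad\text{for }|\xi-N|\le\delta.$$
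Therefore
$$\frac{\|\mathcal D(\widehat\phi,\widehat\phi,\widehat\phi)(t)\|_E}{\|\widehat\phi\|_E^3}\gtrsim|t|\,N^{1-2s}\delta^{2-2/p}\sim|t|\,N^{2(s_0-s)}.$$
This tends to infinity with $N$, contradicting (16). ∎

## 5. Remarks

**The solutions are the known ones.** As in [GV, CGH], uniqueness holds in the space used for the contraction. Our space differs from theirs, and we neither use nor reprove their $X^{s,b}$ estimates. The Picard iterates on $[-T,T]$ do not depend on that choice. So the constructions give the same solution on any interval where both contractions apply.

**Hirota's equation.** The theorem also holds for the nonlinearity $\pm|u|^2\partial_xu$, with real-analytic dependence on the data. The profile of $\bar u$ is $\overline{v(t,-\xi)}$, which has the same $\mathcal A_T$-norm as $v$. The factor $\xi$ in $\mathcal D$ becomes $3\xi_3$, which is still $O(m)$, so Proposition 2 is unchanged. The data in Section 4 are real-valued, so they produce the same cubic term.
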